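# Regular polygons and the continuum limit of the Minimum Distance Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimum Distance Energy of a polygon is regularized by subtracting the energy of a regular polygon, which is conjectured to be the least possible value. We prove this conjecture, with uniqueness, for all polygons whose longest edge is at most a fixed small fraction of the perimeter. Nothing else is assumed about the edge lengths. We also prove that the regularized energy Γ-converges to the Möbius Energy as the mesh tends to zero, and we determine exactly which inscribed polygons have energies converging to that of a smooth knot.

## 1. Introduction

Let $P$ be a closed polygon in $\mathbb R^3$ with $n$ edges $e_i$ of lengths $\ell_i$. Simon's *Minimum Distance Energy* [16] and its regularization are
$$U'_{md}(P)=\sum_{i,j}\frac{\ell_i\ell_j}{MD(e_i,e_j)^2},\qquad E_{md}(P)=U'_{md}(P)-U'_{md}(Q_n).$$
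The sum is over ordered pairs of distinct nonadjacent edges, $MD$ is the distance between two segments, and $Q_n$ is a regular $n$-gon. The smooth counterpart is O'Hara's *Möbius Energy* [10, 4]. For a unit-speed curve $\gamma:\mathbb R/2\pi\mathbb Z\to\mathbb R^3$ it is
$$E_0(\gamma)=\iint\left(\frac1{|\gamma(s)-\gamma(t)|^2}-\frac1{d(s,t)^2}\right)ds\,dt-4,\tag{1}$$
where $d$ is the distance in $\mathbb R/2\pi\mathbb Z$. Other curves are first rescaled and parameterized by arc-length.

Rawdon and Simon [11] proved that $E_{md}(P_n)\to E_0(K)$ when the vertices of $P_n$ are equally spaced along a smooth knot $K$. They also showed that uneven spacing can destroy the convergence. Rawdon and Worthington [12] obtained an estimate in the other direction for equilateral polygons. These results compare a curve with a specially chosen polygon. To study minimizers, one needs lower bounds for polygons that have not been chosen.

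Such bounds exist for two other discretizations. For the Kim–Kusner energy [7], Scholtes [14] proved Γ-convergence on equilateral polygons and minimality of the regular polygon. Blatt, Ishizeki and Nagasawa [3] proved Γ-convergence, as the mesh tends to zero, for an energy built from cross ratios.

Less is known for $E_{md}$. Tam and Speller showed that its minimizers are convex, and that they are regular for $n=4,5$; see [15, Theorem 5]. The conjecture that $Q_n$ always minimizes is recorded in [15] and [3]. For equilateral polygons it can be deduced from Lükő's chord inequality [8]. The difficulty lies in unequal edges. Both terms of $E_{md}$ have order at least $n$, whereas the continuum energy does not notice at all how vertices are distributed along a curve.

Our main tool is an exact identity (Lemma 7). It writes a lower bound for $E_{md}$ as a combination of Ptolemy defects, nonnegative remainders and two sums of squares. The use of Ptolemy's inequality is a discrete form of the inversion argument of Freedman, He and Wang [4], and the cross ratios are close to those of [3]. We also use Hersch's device [6] of removing a Fourier mode by a Möbius transformation.

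Two questions remain open. We do not treat polygons in which one edge is a substantial fraction of the perimeter, so the regular polygon conjecture is not settled in full. We also do not rule out that minimizing polygons of a nontrivial knot type pull tight, so Corollary 4 assumes that the knot type survives in the limit.

Section 2 states the results and Section 3 contains the lemmas. Section 4 proves the limit theorems. The minimality theorem is outlined in Section 5 and proved in Sections 6 and 7.

## 2. Statement of main results and notation

We use the following notation.

- The vertices of $P$ are $v_i$, $i\in\mathbb Z/n$, and $e_i=[v_i,v_{i+1}]$.
- $d_{ab}=|v_a-v_b|$.
- $\operatorname{mesh}(P)=\max_i\ell_i\big/\sum_i\ell_i$.
- $\Omega(P)=\sum_i\big(\log(\ell_{i+1}/\ell_i)\big)^2$.
- $\theta=\pi/n$, $h=1/n$ and $J=\lceil n/2\rceil$.
- $x\lesssim y$ means that $x$ is at most an absolute constant times $y$, and $\asymp$ means that this holds both ways. The letter $c$ denotes positive absolute constants.

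When polygons converge to a curve, they are scaled to length $2\pi$ and parameterized by arc-length. The limit is 1-Lipschitz, and we define its energy by (1). This energy is infinite unless the limit has unit speed, because the inner integral diverges wherever $|\gamma'|<1$.

**Theorem 1 (Regular Polygon Theorem).** *There is $\varepsilon_0>0$ such that every polygon with $\operatorname{mesh}(P)\le\varepsilon_0$ satisfies $E_{md}(P)\ge0$, with equality only if $P$ is a regular convex polygon.*

In particular, $Q_n$ is the unique minimizer among $n$-gons whose longest and shortest edges have ratio at most $\varepsilon_0n$.

**Theorem 2 (Γ-convergence).**

(a) *If $P_\nu\to\gamma$ uniformly and $\operatorname{mesh}(P_\nu)\to0$, then*
$$\liminf_{\nu\to\infty}\Big(E_{md}(P_\nu)-\tfrac12\Omega(P_\nu)\Big)\ge E_0(\gamma).$$

(b) *If $E_0(\gamma)<\infty$, there are $n$-gons $P_n\to\gamma$ with $\operatorname{mesh}(P_n)\to0$ and $E_{md}(P_n)\to E_0(\gamma)$.*

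**Theorem 3 (Approximation Criterion).** *Let $P_\nu$ be inscribed, with vertices in order, in a $C^2$ knot $K$. Suppose the longest arc between consecutive vertices tends to zero. Then $E_{md}(P_\nu)\to E_0(K)$ if and only if $\Omega(P_\nu)\to0$.*

Equal arcs give $\Omega=O(n^{-3})$, so this contains the approximation theorem of [11].

**Corollary 4.** *Fix a prime knot type, and let $m_n$ be the infimum of $E_{md}$ over $n$-gons of that type. Let $P_n$ be such $n$-gons with $E_{md}(P_n)-m_n\to0$ and $\operatorname{mesh}(P_n)\to0$. If $P_n$ converges uniformly to a knot $\gamma$ of the same type, then $\gamma$ minimizes $E_0$ in that type, $m_n\to E_0(\gamma)$, and $\Omega(P_n)\to0$.*

We quote five known results.

- **(F1)** $E_0\ge0$, with equality only for the round circle [4, 1].
- **(F2)** For every closed unit-speed space curve $\gamma$, there is a closed convex unit-speed plane curve $\gamma^*$ of the same length with $|\gamma^*(s)-\gamma^*(t)|\ge|\gamma(s)-\gamma(t)|$ for all $s,t$ [13].
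- **(F3)** A unit-speed curve of finite energy is embedded and lies in $W^{3/2,2}$ [2]. Its mollifications are eventually smooth knots, and they converge to it in $W^{3/2,2}$ and in energy [3, Section 3].
- **(F4)** Every prime knot type contains a minimizer of $E_0$, and minimizers are smooth [4, 5].
- **(F5)** A closed polygon of total curvature $2\pi$ is planar and convex [9].

## 3. The lemmas

### 3.1 Lemmas about pairs of edges

A *cell* is a pair of edges $e_{a-1},e_b$ with $b=a+j-1$ and $2\le j\le n/2$. We call $j$ its *separation*. The symbol $\sum'$ denotes a sum over all cells in which those with $j=n/2$ have weight $\frac12$. Every unordered pair of nonadjacent edges then has total weight one.

For each cell put
$$A=d_{a,b},\qquad B=d_{a-1,b},\qquad B'=d_{a,b+1},\qquad C=d_{a-1,b+1},$$
$$y=\frac{\ell_{a-1}\ell_b}{A^2},\qquad Y=\frac{\ell_{a-1}\ell_b}{\min(A,B,B',C)^2},\qquad w=\frac{\ell_{a-1}\ell_b}{AC},$$
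$$\sigma=\log\frac CA,\qquad\delta=\log\frac{BB'}{AC},\qquad s=\log(1+w)-\delta .$$
Thus $y=we^\sigma$. Ptolemy's inequality says that $s\ge0$, and $s=0$ when the four vertices lie in order on a circle. The quantities $w,\delta,s$ are Möbius invariant. We write $S=\sum's$.

A bar denotes the value for $Q_n$. With unit edges, the chords of $Q_n$ are $\rho_k=\sin k\theta/\sin\theta$, and $\rho_j^2-\rho_{j-1}\rho_{j+1}=1$. The two edges of a cell of $Q_n$ are the legs of an isosceles trapezoid with shorter base $A$. Hence
$$U'_{md}(P)\ge2\sum\nolimits'Y\ge2\sum\nolimits'y,\qquad U'_{md}(Q_n)=2\sum\nolimits'\bar y.\tag{2}$$

Next define
$$\alpha_j(a)=\log\frac{d_{a-1,a+j-1}}{d_{a,a+j-1}},\qquad\beta_j(b)=\log\frac{d_{b-j+1,b+1}}{d_{b-j+1,b}}.$$
For a given cell, write $\alpha=\alpha_j(a)$, $\beta=\beta_j(b)$, $\alpha^+=\alpha_{j+1}(a)$ and $\beta^+=\beta_{j+1}(b)$. Directly from the definitions,
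$$\alpha^+=\alpha-\delta,\qquad\beta^+=\beta-\delta,\qquad\sigma=\alpha+\beta-\delta,\qquad\beta_{n+1-j}(a-1)=-\alpha_j(a).\tag{3}$$

We first find Lagrange multipliers for the Ptolemy inequalities at $Q_n$. For $k\le n/2$, let $\chi_k$ be $1$, $\frac12$ or $0$ according as $k$ is less than, equal to or greater than $\frac n2-1$. Set $\chi_{n-k}=\chi_k$.

**Lemma 5.** *There is a unique solution $\mu_2,\dots,\mu_{n-2}$ of*
$$(\mathcal L\mu)_k:=2\mu_k-(1-\rho_{k+1}^{-2})\mu_{k+1}-(1-\rho_{k-1}^{-2})\mu_{k-1}=\frac{2\chi_k}{\rho_k^2}\qquad(2\le k\le n-2).$$
*It satisfies $\mu_k=\mu_{n-k}\le1$. For large $n$, also $\mu_k\ge1/24$.*

*Proof.* The coefficients of $\mu_1$ and $\mu_{n-1}$ vanish. The off-diagonal entries of $\mathcal L$ are nonpositive, and
$$(\mathcal L1)_k=\rho_{k+1}^{-2}+\rho_{k-1}^{-2}\ge\frac2{\rho_{k-1}\rho_{k+1}}\ge\frac2{\rho_k^2}.$$
Looking at the smallest entry of $x$ shows that $\mathcal Lx\ge0$ implies $x\ge0$. This gives existence, uniqueness, symmetry and $\mu\le1$.

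Now take $x_k=1+2\theta^2(k-n/2)^2$, which lies in $[1,6]$. Then
$$(\mathcal Lx)_k=-4\theta^2+x_{k+1}\rho_{k+1}^{-2}+x_{k-1}\rho_{k-1}^{-2}.$$
This is at most $48\rho_k^{-2}$, because $\rho_k\le2\rho_{k\pm1}$. If $|k-n/2|\le1$, it equals $-2\theta^2+O(\theta^4)$, which is negative for large $n$. So $\mathcal L(x/24)\le\mathcal L\mu$, and $\mu\ge x/24$. ∎

For $2\le j\le n/2$, $w>0$ and $\sigma\in\mathbb R$, define
$$\Phi_j(w,\sigma)=we^\sigma-(\mu_j+\sigma-\bar\sigma_j)\log(1+w)-f_j\log w-g_j\sigma-c_j .$$
The three constants are chosen so that $\Phi_j$ and its gradient vanish at $(\bar w_j,\bar\sigma_j)$. This gives
$$f_j=\bar y_j-\mu_j\rho_j^{-2},\qquad g_j=\bar y_j-\bar\delta_j.$$
We have $\bar y_j\ge\bar w_j>\bar\delta_j=-\log(1-\rho_j^{-2})\ge\rho_j^{-2}$. Since $\mu_j\le1$, it follows that $0<g_j\le f_j$.

**Lemma 6.** *Put $R(w)=\log(1+w)+g_j$ and $\sigma^*(w)=\log(R(w)/w)$. Then*
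$$\Phi_j(w,\sigma)\ge R(w)\,(e^x-1-x)\ge0,\qquad\text{where }x=\sigma-\sigma^*(w).$$

*Proof.* As a function of $\sigma$, $\Phi_j$ is $we^\sigma-R(w)\sigma$ plus a constant. Hence
$$\Phi_j(w,\sigma)=R(w)(e^x-1-x)+\Phi_j(w,\sigma^*(w)).$$
The derivative of the last term with respect to $\log w$ is $\frac w{1+w}$ times
$$\Big(1+\frac1w\Big)\log(1+w)-(f_j-g_j)\Big(1+\frac1w\Big)+\log\frac w{R(w)}-\mu_j+\bar\sigma_j .$$
The first term is increasing in $w$. The second is nondecreasing, since $f_j\ge g_j$. The third is increasing, since $R$ is concave and $R(0)>0$.

We have $\sigma^*(\bar w_j)=\bar\sigma_j$, so the whole expression vanishes at $\bar w_j$. Therefore $\Phi_j(w,\sigma^*(w))$ has its minimum there, and that minimum is zero. ∎

The identity involves a gain $G$ from neighboring edges and a loss $L$ from edges with opposite indices:
$$G=\tfrac12\sum_a\big[(\alpha_2(a)-\bar\alpha_2)^2+(\beta_2(a)-\bar\alpha_2)^2\big],$$
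$$L=\tfrac12\sum_a\big[(\alpha_J(a)-\bar\alpha_J)^2+(\beta_J(a)-\bar\alpha_J)^2\big].$$

**Lemma 7.** *Every polygon with distinct vertices satisfies $G\ge\Omega/4$ and*
$$\sum\nolimits'y-\sum\nolimits'\bar y=\sum\nolimits'\Phi_j(w,\sigma)+\sum\nolimits'(\mu_j+\sigma-\bar\sigma_j)\,s+G-L.\tag{4}$$

*Proof.* The first claim follows from $\beta_2(a)-\alpha_2(a)=\log(\ell_a/\ell_{a-1})$.

For (4), treat the numbers $\log d_{ab}$ as independent variables. The quantities $\log w,\sigma,\delta,\alpha_j,\beta_j$ are linear in them. By the definition of $\Phi_j$,
$$y=\Phi_j+(\mu_j+\sigma-\bar\sigma_j)s+\delta\sigma+\text{(an affine function)}.$$
By (3),
$$\delta\sigma=\tfrac12\big(\alpha^2-(\alpha^+)^2+\beta^2-(\beta^+)^2\big).$$
Put $\mathcal A_j=\frac12\sum_a(\alpha_j(a)^2+\beta_j(a)^2)$. For even $n$, the last relation in (3) gives $\mathcal A_{J+1}=\mathcal A_J$. So for either parity the sum telescopes to $\sum'\delta\sigma=\mathcal A_2-\mathcal A_J$, which is $G-L$ plus an affine function.

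The two sides of (4) therefore differ by an affine function that vanishes at $Q_n$. Its gradient is the gradient at $Q_n$ of $\sum'y-\sum'\mu_js$, because all the other terms vanish there to second order.

By cyclic symmetry and scale invariance, it suffices to test this gradient on variations that add $x_k$ to every $\log d_{a,a+k}$, where $x_k=x_{n-k}$ and $x_1=0$. The first variation of $s$ is $(1-\rho_j^{-2})(x_{j-1}+x_{j+1})-2x_j$. So the total first variation is
$$-n\sum_{k=2}^{n-2}\chi_k\rho_k^{-2}x_k+\frac n2\sum_{k=2}^{n-2}(\mathcal L\mu)_kx_k=0.\qquad∎$$

### 3.2 Lemmas about edge lengths

Extend the sequence $\ell_i$ periodically and lay the edges out along a line. Define
$$\Lambda(P)=\sum_{a=1}^n\sum_{b>a}\frac{\ell_{a-1}\ell_b}{(\ell_a+\dots+\ell_{b-1})^2}-\frac{n\pi^2}6 .$$
This vanishes for equal lengths.

**Lemma 8.** *Always $\Lambda\ge\Omega/4$. If $\Omega\le1$, then $\Lambda\lesssim\Omega$.*

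*Proof.* On a circle of circumference $N\sum\ell_i$, mark consecutive arcs of lengths $\ell_1,\dots,\ell_n$, repeated $N$ times. For the resulting inscribed polygon, every $s$ is zero. Lemmas 6 and 7 give $\sum'y-\sum'\bar y\ge G-L$.

Divide by $N$ and let $N\to\infty$. The terms of separation $j$ are $O(j^{-2})$ uniformly in $N$, so the left side tends to $\Lambda$. Also $\liminf G/N\ge\Omega/4$. Finally $L=O(1/N)$, because each $\alpha_J$ and $\beta_J$ is $O(1/N)$. This proves the lower bound.

For the upper bound, put
$$F_\ell(A)=\sum_{k\ge0}\frac{\ell^2}{(A+k\ell)^2}=\int_0^\infty\frac{\ell^2\,te^{-tA}}{1-e^{-t\ell}}\,dt .$$
Apply the arithmetic–geometric mean inequality under the integral sign, and use $A^{-2}=\int_0^\infty te^{-tA}dt$. We obtain
$$\frac{\ell\ell'}{A^2}\le\tfrac12\big[F_\ell(A)-F_\ell(A+\ell')\big]+\tfrac12\big[F_{\ell'}(A)-F_{\ell'}(A+\ell)\big].$$
Summed over $a$ and $b$, both brackets telescope, and
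$$\Lambda\le\sum_a\Big(\tfrac12F_1(\ell_a/\ell_{a-1})+\tfrac12F_1(\ell_{a-1}/\ell_a)-\frac{\pi^2}6\Big).$$
Each summand is a smooth even function of $\log(\ell_a/\ell_{a-1})$ that vanishes at zero. ∎

For nonadjacent edges $e_i,e_j$, let $g_{ij}$ be the length of the shorter arc of $P$ strictly between them. Define
$$\operatorname{Ex}(P)=\sum_{i,j}\ell_i\ell_j\Big(\frac1{MD(e_i,e_j)^2}-\frac1{g_{ij}^2}\Big),$$
summed over ordered pairs. Every term is nonnegative.

**Lemma 9.** *As the mesh tends to zero, $E_{md}(P)=\operatorname{Ex}(P)-4+2\Lambda(P)+O(\operatorname{mesh}P)$.*

*Proof.* Scale $P$ to length one. The double sum in $\Lambda$ contains the term $\ell_i\ell_j/g_{ij}^2$ once for each unordered nonadjacent pair. These terms have gap at most $\frac12$, and all the others have gap at least $\frac12-\operatorname{mesh}P$. The others therefore add up to
$$\int_{1/2}^\infty t^{-2}dt+O(\operatorname{mesh}P)=2+O(\operatorname{mesh}P).$$
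Hence $U'_{md}(P)=\operatorname{Ex}+2\Lambda+n\pi^2/3-4+O(\operatorname{mesh}P)$.

The identity $\sum_{k=1}^{n-1}\csc^2k\theta=(n^2-1)/3$ gives $U'_{md}(Q_n)=n\pi^2/3+O(h)$. Subtract, and note that $h\le\operatorname{mesh}P$. ∎

### 3.3 A lemma about nearly regular polygons

Let $\zeta=e^{2i\theta}$. For a sequence $f$ on $\mathbb Z/n$, write $f_k=\sum_m\hat f_m\zeta^{mk}$ with $-n/2<m\le n/2$. Put $\Delta f_k=f_{k+1}-f_k$, $\|f\|^2=\sum|f_k|^2$, and
$$[f]^2=\sum_k\sum_{1\le l\le n/2}\frac{|f_{k+l}-f_k|^2}{l^2}\asymp\sum_m|m||\hat f_m|^2 .$$
Since $\|\Delta f\|^2\asymp h\sum m^2|\hat f_m|^2$, we have $[f]^2\lesssim n\|\Delta f\|^2$. If $\hat f_0=0$, then also
$$\|f\|\lesssim n\|\Delta f\|,\qquad\max|f_k|^2\lesssim(\log n)\,[f]^2.\tag{5}$$

Write the vertices of a plane polygon as
$$z_k=\zeta^k(1+\xi_k),\qquad\xi=r+iu,$$
with $r,u$ real. Call the polygon *normalized* if $\hat\xi_0=\hat\xi_{-1}=0$. Near $Q_n$, this can be arranged by a similarity. For $a<b$,
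$$\frac{z_b-z_a}{\zeta^b-\zeta^a}=1+q_{ab},\qquad q_{ab}=\frac{\xi_a+\xi_b}2-\frac i2\cot((b-a)\theta)\,(\xi_b-\xi_a).\tag{6}$$

Put $\eta_k=q_{k,k+1}$ and $\varepsilon=\max|\eta_k|$. Then
$$\hat\eta_m=\hat\xi_m\,\frac{\zeta^{m+1}-1}{\zeta-1}.$$
The number $q_{ab}$ is an average of $\eta_a,\dots,\eta_{b-1}$ with complex weights of sum one. Each weight has modulus $1/\rho_{b-a}$, which is $\lesssim1/(b-a)$ for $b-a\le n/2+1$. We shall often use
$$\log(1+q)-\log(1+q')=(q-q')(1+O(\varepsilon))\qquad\text{if }q,q'=O(\varepsilon).\tag{7}$$

**Lemma 10.** *Let $P$ be normalized, with $n$ large and $\varepsilon$ small. Put $H(r)=\sum_{|m|\ge2}|m|^3|\hat r_m|^2$. Then*
$$H(r)\lesssim S+\varepsilon^2[\eta]^2,\qquad[\eta]^2\lesssim n\Omega+S.$$

*Proof.* The complex cross ratio
$$W=\frac{(z_a-z_{a-1})(z_{b+1}-z_b)}{(z_b-z_a)(z_{b+1}-z_{a-1})}\tag{8}$$
satisfies $|W|=w$ and $|1+W|=e^\delta$. With $\Theta=\arg W$, it follows that
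$$s\ge\frac{w(1-\cos\Theta)}{(1+w)^2}\gtrsim\frac{\Theta^2}{j^2}.$$

By (7), $\Theta$ differs from
$$\Theta_0=\operatorname{Im}(\eta_{a-1}+\eta_b-q_{ab}-q_{a-1,b+1})$$
by at most a constant times
$$\frac\varepsilon j\sum_{l=a-1}^b\big(|\eta_l-\eta_{a-1}|+|\eta_l-\eta_b|\big).$$
By Cauchy–Schwarz, $\sum'(\Theta-\Theta_0)^2/j^2\lesssim\varepsilon^2[\eta]^2$.

By (6), $\Theta_0$ depends only on $r$. For fixed $j$, it is obtained from $r$ by a Fourier multiplier of modulus $|T_{m,j}|$, where
$$T_{m,j}=2\cot\theta\,\sin m\theta\,\cos jm\theta-\cot((j-1)\theta)\sin((j-1)m\theta)-\cot((j+1)\theta)\sin((j+1)m\theta).$$
For the first inequality, it remains to show that
$$n\sum_{2\le j<n/2}\frac{T_{m,j}^2}{j^2}\gtrsim m^3\qquad(2\le m\le n/2).$$

If $m\ge30$, take $6n/m\le j\le12n/m$. The last two terms of $T_{m,j}$ then total less than $m/4$ in modulus, while $\cot\theta\sin m\theta\ge m/2$. Since $m\theta\le\pi/2$, a fixed proportion of these $j$ have $|\cos jm\theta|\ge\frac12$. For them $|T_{m,j}|\ge m/4$, which gives the bound.

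For each $2\le m<30$, the terms with $j\ge n/4$ form a Riemann sum converging to
$$4\pi\int_{\pi/4}^{\pi/2}(m\cos mx-\cot x\sin mx)^2\,\frac{dx}{x^2}>0.$$
This proves the first inequality.

For the second, (6) gives
$$\operatorname{Re}\eta_k=\tfrac12(r_k+r_{k+1})+\tfrac12\cot\theta\,\Delta u_k.\tag{9}$$
Hence $|\hat\eta_m|\lesssim|(\operatorname{Re}\eta)^\wedge_m|+|m||\hat r_m|$ for $|m|\ge2$. Also $\hat\eta_0=\hat\eta_{-1}=0$, so $\hat\eta_1=2(\operatorname{Re}\eta)^\wedge_1$. Thus $[\eta]^2\lesssim[\operatorname{Re}\eta]^2+H(r)$.

By (7), $[\operatorname{Re}\eta]^2\lesssim[\log\ell]^2+\varepsilon^2[\eta]^2$, and $[\log\ell]^2\lesssim n\Omega$. Insert the first inequality and absorb the terms $\varepsilon^2[\eta]^2$. ∎

## 4. Proofs of the limit theorems

*Proof of Theorem 2(a).* The sum $\operatorname{Ex}(P_\nu)$ is the integral over $(\mathbb R/2\pi\mathbb Z)^2$ of a nonnegative step function. Off the diagonal, these functions converge to the integrand of (1). Fatou's lemma gives $\liminf\operatorname{Ex}(P_\nu)\ge E_0(\gamma)+4$. Now apply Lemmas 8 and 9. ∎

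*Proof of Theorem 3.* We claim that the step functions are uniformly bounded.

Suppose two edges are inscribed in a sufficiently short arc of $K$. Then all edges in that arc are nearly parallel, so the minimum distance is attained at the two inner endpoints. Let $t$ be the length of the arc of $K$ between these endpoints. Then $g_{ij}\le t$ and $MD\ge t-O(t^3)$, so $MD^{-2}-g_{ij}^{-2}=O(1)$. For all other pairs, $MD$ is bounded below once the mesh is small. The bounds depend only on $K$, and the claim follows.

Dominated convergence and Lemma 9 now give
$$E_{md}(P_\nu)=E_0(K)+2\Lambda(P_\nu)+o(1).$$
By Lemma 8, $\Lambda\to0$ exactly when $\Omega\to0$. ∎

*Proof of Theorem 2(b).* Approximate $\gamma$ by smooth knots as in (F3). Their derivatives converge in $L^1$, so their rescaled arc-length parameterizations converge uniformly. Inscribe $n$-gons with equal arcs, apply Theorem 3, and choose a diagonal sequence. ∎

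*Proof of Corollary 4.* Let $m$ be the minimum of $E_0$ in the knot type. Inscribing polygons in a smooth minimizer, which exists by (F4), gives $\limsup m_n\le m$. Therefore
$$m\le E_0(\gamma)\le\liminf\big(E_{md}(P_n)-\tfrac12\Omega(P_n)\big)\le\limsup m_n\le m,$$
and all three conclusions follow. ∎

## 5. Notation and outline of the proof of Theorem 1

By (F2), the problem reduces to convex polygons. In Sections 6.1–6.3, $P$ runs through a sequence of counterclockwise convex plane polygons of length $2\pi$ with
$$\operatorname{mesh}(P)\to0,\qquad E_{md}(P)\le0.\tag{10}$$
Statements about $P$ refer to all sufficiently late members of the sequence. We use two measures of coarseness:

- $\ell_*=\max\ell_i$.
- $\tau=\sup_t|P'(t)-ie^{it}|$, minimized over rotations of $P$.

The goal is to show that $P$ is regular. There are four stages.

1. Theorem 2 forces $P$ to be close to a circle. The coefficients of $s$ in (4) are then positive, so $L$ is the only negative term.
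2. Formula (4) uses the distance $A$ even where another vertex distance is smaller. The unused energy $\sum'(Y-y)$ pays for $L$, up to a small error.
3. That error is small enough to put $P$ within $O(n^{-1}\log n)$ of $Q_n$.
4. In this neighborhood the right side of (4) is positive, except at $Q_n$.

The last stage is delicate in one direction. For Möbius images of $Q_n$, we have $S=0$ and $G=L$ exactly, and the only gain comes from the terms $\Phi_j$.

## 6. Proofs for the different stages

### 6.1 Closeness to a circle

**Proposition 11.** *Under (10), $\tau\to0$ and $\Omega\to0$. Every cell has $\delta>0$ and $\mu_j+\sigma-\bar\sigma_j\ge1/25$.*

*Proof.* After translation, every subsequence has a uniformly convergent subsequence. By Theorem 2(a) and (F1), its limit is a unit circle and $\Omega\to0$. The tangent angles of convex curves are monotone, so they converge uniformly to those of the circle. Thus $\tau\to0$.

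Rotate $P$ to realize $\tau$. Then $P(t)-e^{it}$ is $\tau$-Lipschitz, so
$$P(t)-P(t')=(e^{it}-e^{it'})(1+O(\tau))\qquad\text{for all }t,t'.\tag{11}$$
On a circle, the cross ratio (8) is positive. Hence $\operatorname{Re}W>0$ for $P$, and $\delta>0$.

By Lemma 5, it remains to show that $\sigma-\bar\sigma_j\to0$ uniformly over cells. Fix a large integer $k$. Ratios of adjacent edge lengths tend to one uniformly, so any $k+1$ consecutive edges are nearly equal and nearly parallel. This settles the cells with $j\le k$.

If $j>k$, both arcs of $P$ joining $v_a$ to $v_b$ have at least $k$ edges. Each therefore has length at least $\frac k2\max(\ell_{a-1},\ell_b)$. By (11), $A\gtrsim k\max(\ell_{a-1},\ell_b)$, so $|\sigma|\lesssim1/k$. The same bound holds for $\bar\sigma_j$, and $k$ was arbitrary. ∎

Combining (2), (4), (10) and Proposition 11 gives
$$0\ge\sum\nolimits'(Y-y)+\sum\nolimits'\Phi_j+\frac S{25}+G-L.\tag{12}$$

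### 6.2 Paying for the loss

**Proposition 12.** *Under (10), $L\le\sum'(Y-y)+O\big(\ell_*^2(\ell_*+\tau)\big)$.*

*Proof.* If $n$ is odd, then $\bar\alpha_J=0$ and $L=\mathcal A_J$. If $n$ is even, then $0\le\bar\alpha_J\lesssim h^2$. The values of $\sigma$ on the cells with $j=J$ cancel in pairs, so
$$\sum_a(\alpha_J(a)+\beta_J(a))=\sum_{j=J}\delta>0.$$
In both cases, $L\le\mathcal A_J+O(h^3)$. Note that $h\lesssim\ell_*$.

Write $x_-=\max(-x,0)$, and for each cell put
$$Z=(\alpha^+_-)^2-(\alpha_-)^2+(\beta^+_-)^2-(\beta_-)^2 .$$
The sum of these terms telescopes. All $\alpha_2$ and $\beta_2$ are near $\log2$, so nothing is left at $j=2$. At the other end, the last relation in (3) turns positive parts into negative parts. For either parity of $n$, this gives
$$\sum\nolimits'Z=\mathcal A_J.$$

We compare $Z$ with $Y-y$ in three zones, according to the signs of $\alpha,\beta,\alpha^+,\beta^+$.

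*All four positive.* Here $Z=0$.

*All four negative.* Here $\sigma<0$ and $Z=2\delta|\sigma|$. Since $Y\ge we^{-\sigma}$ and $w\ge\delta$,
$$Y-y\ge2w\sinh|\sigma|\ge Z.$$

*The remaining cells.* The sign of $\alpha$ is that of the inner product of the direction of $e_{a-1}$ with the vector from its midpoint to $v_b$. By (11), the cosine of the angle between these vectors is $\cos(t/2)+O(\tau+\ell_*)$, where $t$ is the forward arc-length from $v_a$ to $v_b$. The same description holds for the other three numbers.

So these cells have $t=\pi+O(\tau+\ell_*)$. Their four distances are comparable to one, and consequently
$$|\alpha|,|\beta|,|\sigma|\lesssim\ell_*,\qquad\delta\lesssim\ell_{a-1}\ell_b\le\ell_*^2.$$
The sum of $\delta$ over these cells is $\lesssim\tau+\ell_*$.

Now $Z\le2\delta(\alpha_-+\beta_-)+2\delta^2$. On the other hand,
$$Y/y=e^{2\max(\alpha_-,\beta_-,\sigma_-)}\ge1+2(\alpha_-+\beta_-),\qquad y\ge\delta(1-|\sigma|).$$
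Hence $Z-(Y-y)\lesssim\ell_*^2\delta$. Summing over this zone finishes the proof. ∎

### 6.3 Closeness to the regular polygon

**Proposition 13.** *Under (10), $P$ is similar to a normalized polygon with $\varepsilon\lesssim h\log n$.*

*Proof.* By (12), Proposition 12 and $G\ge\Omega/4$,
$$\Omega+S\lesssim\ell_*^2(\ell_*+\tau).\tag{13}$$
Adjacent lengths are comparable, so Cauchy–Schwarz gives
$$\sqrt{\ell_*}-\sqrt{\min\ell_i}\lesssim\sum_i\sqrt{\ell_i}\,\Big|\log\frac{\ell_{i+1}}{\ell_i}\Big|\lesssim\sqrt\Omega=o(\ell_*).$$
Thus every $\ell_i$ equals $2\pi h(1+o(1))$. Together with $\tau\to0$, this shows that $\varepsilon\to0$ after normalization.

Conversely, comparing edge lengths and directions with those of $Q_n$ gives $\tau\lesssim\varepsilon+h$. So (13) becomes $\Omega+S\lesssim h^2(h+\varepsilon)$. Lemma 10 and (5) now yield
$$\varepsilon^2\lesssim(\log n)\,[\eta]^2\lesssim(\log n)\,h(h+\varepsilon),$$
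and therefore $\varepsilon\lesssim h\log n$. ∎

### 6.4 Rigidity near the regular polygon

**Proposition 14.** *Let $P$ be a normalized plane polygon with $\varepsilon\lesssim h\log n$. If $n$ is large and $P$ is not regular, then*
$$\sum\nolimits'\Phi_j+\frac S{25}+G-L>0.$$

*Proof.* We first remove the Möbius direction. The normalization gives $\max|\xi_k|\lesssim\varepsilon$. For small $\lambda\in\mathbb C$,
$$\frac1n\sum_k\frac{z_k}{1+\lambda z_k}\,\zeta^{-2k}=O(\varepsilon)-\lambda(1+O(\varepsilon))+O(|\lambda|^2).$$
The left side is holomorphic in $\lambda$. By Rouché's theorem, it has a zero with $|\lambda|\lesssim\varepsilon$.

Let $\tilde P$ be the normalization of the polygon with vertices $z_k/(1+\lambda z_k)$. From now on, $\xi,r,u,\eta,q$ refer to $\tilde P$. Then $\eta=O(\varepsilon)$, and the modes $0,\pm1$ of $\xi$, $r$ and $u$ all vanish. Put
$$N=\|\Delta\eta\|^2,\qquad M=n\cot^2\theta\sum_m\sin^4(m\theta)\,|\hat u_m|^2 .$$
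We have $N\asymp h\sum m^4|\hat\xi_m|^2$ and $M\asymp h\sum m^4|\hat u_m|^2$. Hence
$$N\lesssim H(r)+M,\qquad\|\Delta r\|^2\lesssim hH(r).\tag{14}$$

Up to a common factor, $d_{ab}=\tilde d_{ab}\,|1+\lambda z_a|\,|1+\lambda z_b|$. Setting $t_a=\log|1+\lambda z_{a-1}|-\log|1+\lambda z_a|$, we get
$$\alpha_j(a)=\tilde\alpha_j(a)+t_a,\qquad\beta_j(b)=\tilde\beta_j(b)-t_{b+1},\qquad\sigma=\tilde\sigma+t_a-t_{b+1}.\tag{15}$$
Moreover,
$$t_a=t_a^0+O(\varepsilon h|\lambda|),\qquad t_a^0=\operatorname{Re}\big(\lambda\zeta^a(\zeta^{-1}-1)\big),$$
and $t^0$ has only the modes $\pm1$.

*Claim 1: $S\ge cH(r)-o(N)$.*

The sum $S$ is the same for $P$ and $\tilde P$. Apply Lemma 10 to $\tilde P$, and use $\varepsilon^2[\eta]^2\lesssim\varepsilon^2nN=o(N)$.

*Claim 2: $G-L\ge M/2-O(hH(r))-o(N)-o(h|\lambda|\sqrt N)$.*

By (7), the sequence $\tilde\alpha_j-\bar\alpha_j$ has linear part
$$\operatorname{Re}(q_{a-1,b}-q_{a,b}),\qquad b=a+j-1,$$
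and remainder $O(\varepsilon|q_{a-1,b}-q_{a,b}|)$. The description of $q$ as an average gives
$$|q_{a-1,b}-q_{a,b}|=|\eta_{a-1}-q_{a,b}|/\rho_j.$$
As a sequence in $a$, this has norm $\lesssim\sqrt N$ for $j=2$. For $j=J$, its norm is $\lesssim h\|\eta\|\lesssim\sqrt N$, by (5).

So for $j=2$ and $j=J$, the linear part has norm $O(\sqrt N)$ and no modes $\pm1$. The remainder has norm $O(\varepsilon\sqrt N)$. The same holds for $\tilde\beta_j-\bar\alpha_j$.

Substitute (15) into $G-L$. The terms $t_a^2$ cancel. In the cross terms, $t^0$ is orthogonal to the linear parts, and $\|t^0\|\lesssim|\lambda|\sqrt h$. Therefore
$$G-L=\tilde G-\tilde L+O\big(\varepsilon|\lambda|\sqrt{hN}\big).$$
The error is $o(h|\lambda|\sqrt N)$, because $\varepsilon=o(\sqrt h)$.

From $\tilde G\ge\tilde\Omega/4$, (7) and (9),
$$\tilde G^{1/2}\ge\sqrt M-\|\Delta r\|-O(\varepsilon\sqrt N).$$
By (6), the linear part of $\tilde\alpha_J-\bar\alpha_J$ is
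$$\tfrac12(r_{a-1}-r_a)+\tfrac12\cot(J\theta)\,(u_b-u_{a-1})-\tfrac12\cot((J-1)\theta)\,(u_b-u_a).$$
There is a similar formula for $\tilde\beta_J$. Since $|\cot J\theta|+|\cot(J-1)\theta|\le\tan\theta$,
$$\tilde L^{1/2}\le\tan\theta\,\|u\|+\|\Delta r\|+O(\varepsilon\sqrt N).$$
Only modes with $|m|\ge2$ occur in $u$, so for large $n$,
$$\tan^2\theta\,\|u\|^2\le\frac{\tan^4\theta}{\sin^42\theta}\,M\le\frac M9.$$
It follows that $\tilde G-\tilde L\ge M/2-O(\|\Delta r\|^2+\varepsilon^2N)$. With (14), this proves the claim.

*Claim 3: $\sum'\Phi_j\ge ch^2|\lambda|^2-o(N)$.*

All terms are nonnegative, so we keep only those with $n/8\le j\le n/4$. There $w\asymp h^2$ and $g_j=O(h^3)$, and Lemma 6 gives $\Phi_j\gtrsim h^2(\sigma-\sigma^*(w))^2$.

Put $V=|\eta_{a-1}|+|\eta_b|+h\sum_l|\eta_l|$. The description of $q$ as an average gives
$$|\tilde\sigma-\bar\sigma_j|\lesssim hV,\qquad|\log(w/\bar w_j)|\lesssim V.$$
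In this range,
$$\frac{d\sigma^*}{d\log w}=\frac w{(1+w)R(w)}-1=O(h).$$
Since $\sigma^*(\bar w_j)=\bar\sigma_j$, equation (15) gives
$$\sigma-\sigma^*(w)=t^0_a-t^0_{a+j}+O(\varepsilon h|\lambda|+hV).$$
For each such $j$, we have $\sum_a(t_a^0-t_{a+j}^0)^2\gtrsim h|\lambda|^2$ and $\sum_aV^2\lesssim\|\eta\|^2\lesssim n^2N$. Multiplying by $h^2$ and summing over $j$ gives
$$\sum\nolimits'\Phi_j\ge ch^2|\lambda|^2-O(hN),$$
which proves the claim.

Adding the three claims and using (14), we obtain for large $n$
$$\sum\nolimits'\Phi_j+\frac S{25}+G-L\gtrsim N+h^2|\lambda|^2.$$
The right side vanishes only if $\xi=0$ and $\lambda=0$, that is, only if $P$ is regular. ∎

## 7. Putting it all together

Suppose Theorem 1 is false. Then there is a sequence of polygons $P$, none of them regular, with mesh tending to zero and $E_{md}(P)\le0$.

Apply (F2) to each one. A chord cannot be longer than its arc, so the edges stay straight. The result is a convex plane polygon $P^*$ with the same edge lengths. No minimum distance has decreased, so $E_{md}(P^*)\le E_{md}(P)\le0$.

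After scaling and orienting, the polygons $P^*$ satisfy (10). By Proposition 13, we may apply Proposition 14 to them. Its conclusion contradicts (12) unless $P^*$ is regular. So $P^*$ is eventually regular.

It follows that $E_{md}(P)=E_{md}(P^*)=0$, and corresponding minimum distances in $P$ and $P^*$ are equal. For a cell of separation three,
$$d_{a,a+2}(P)\ge MD(e_{a-1},e_{a+2})=d_{a,a+2}(P^*)\ge d_{a,a+2}(P).$$
Thus $P$ is equilateral and all its turning angles equal $2\pi/n$. By (F5), it is planar and convex, and hence regular. This contradiction proves Theorem 1. ∎

## References

1. A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi, R. Howard, Circles minimize most knot energies, *Topology* 42 (2003), 381–394.
2. S. Blatt, Boundedness and regularizing effects of O'Hara's knot energies, *J. Knot Theory Ramifications* 21 (2012).
3. S. Blatt, A. Ishizeki, T. Nagasawa, A Möbius invariant discretization of O'Hara's Möbius energy, arXiv:1809.07984.
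4. M. H. Freedman, Z.-X. He, Z. Wang, Möbius energy of knots and unknots, *Ann. of Math.* 139 (1994), 1–50.
5. Z.-X. He, The Euler–Lagrange equation and heat flow for the Möbius energy, *Comm. Pure Appl. Math.* 53 (2000), 399–431.
6. J. Hersch, Quatre propriétés isopérimétriques de membranes sphériques homogènes, *C. R. Acad. Sci. Paris* 270 (1970).
7. D. Kim, R. Kusner, Torus knots extremizing the Möbius energy, *Experiment. Math.* 2 (1993).
8. G. Lükő, On the mean length of the chords of a closed curve, *Israel J. Math.* 4 (1966).
9. J. Milnor, On the total curvature of knots, *Ann. of Math.* 52 (1950).
10. J. O'Hara, Energy of a knot, *Topology* 30 (1991), 241–247.
11. E. J. Rawdon, J. K. Simon, Polygonal approximation and energy of smooth knots, arXiv:math/0305414.
12. E. J. Rawdon, J. Worthington, Error analysis of the minimum distance energy of a polygonal knot and the Möbius energy of an approximating curve, *J. Knot Theory Ramifications* 19 (2010).
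13. G. T. Sallee, Stretching chords of space curves, *Geom. Dedicata* 2 (1973).
14. S. Scholtes, Discrete Möbius energy, arXiv:1311.3056.
15. S. Scholtes, Discrete knot energies, arXiv:1603.02464.
16. J. K. Simon, Energy functions for polygonal knots, *J. Knot Theory Ramifications* 3 (1994).
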